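# Fidelity limits of repeater chains under arbitrary local processing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the end-to-end fidelity that a repeater chain can herald from one batch of noisy pairs, over all protocols built from local operations and classical communication (LOCC). With four memory positions per repeater and total depolarizing exponent $T$, no protocol and no placement of repeaters exceeds fidelity $(1+e^{-T})/2$. This ceiling is sharp: DEJMPS purification followed by swapping comes within $3T^2/(8n)$ of it on $n$ equal links. We also show that the least number of links able to deliver any entanglement lies between $e^T/87$ and $\lceil T^2e^T/2\rceil$. For memories of arbitrary size, we derive a bound for series–parallel networks that is exact under single-Pauli noise, and we prove that purifying before swapping is optimal among stabilizer protocols.

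**Index Terms:** quantum networks, repeater chains, entanglement purification, fidelity bounds.

## I. Introduction

Quantum key distribution and distributed quantum computing both rely on entangled pairs of high fidelity between distant nodes. Repeaters build these pairs from short links by entanglement swapping, and they counter the accumulated noise by purification [2], [3]. A designer must therefore decide how many repeaters to deploy, how much memory to give them, and how to combine the two operations.

Pérez Castro *et al.* [1] studied these choices in NetSquid. They simulated chains with four memory positions per repeater and two-hop paths with larger memories. On a three-node chain they compared purify-then-swap (PS) with swap-then-purify (SP), and found PS to be better on long links. Such a comparison ranks the protocols that were programmed. It cannot tell whether some other protocol would do better, for instance one that uses non-Clifford measurements on all the qubits of a repeater.

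In this paper we address that question analytically. Our contributions are the following.

First, for chains with two pairs per link, we prove a fidelity ceiling that holds for every LOCC protocol, at any success probability, chain length and noise level. PS attains it as the repeaters become dense (Theorem 1). This is our main result. Secondly, we show that the number of such repeaters must grow exponentially with the total noise, and we determine the exponent (Theorem 2). Finally, for arbitrary memory sizes, we find the exact LOCC optimum under single-Pauli noise (Theorem 3) and prove that PS is optimal among stabilizer protocols under any Pauli noise (Theorem 4).

For a fixed finite chain of depolarizing links, we locate the LOCC optimum within an explicit interval. We do not prove that PS attains it exactly.

Section II reviews related work, Section III recalls the basic operations, and Section IV gives the model. Section V develops the main tools, which Section VI applies to repeater chains. Section VII discusses the consequences and Section VIII concludes.

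## II. Related Work

The order of purification and swapping has been studied mostly within a fixed menu of operations. Jia and Chen [4] prove that PS is optimal among schedules of swaps and twirled two-to-one purifications, provided that all pairs have fidelity at least $0.7$ and swaps succeed with probability at most $0.818$. Lavi *et al.* [5] adopt the same one-batch setting as we do, and note that the best order outside this range is unproven even on a path. Mandilara *et al.* [6] optimize order and schedule by dynamic programming, for Werner and single-Pauli noise. None of these results constrains operations outside the menu.

Bounds for general operations are known in other settings. On a single link, Rozpędek *et al.* [7] prove that DEJMPS is optimal for Bell-diagonal pairs of rank at most three, which excludes depolarizing noise. Regula's projective robustness [8] limits post-selected distillation between two parties. Applied across one link of a chain, it ignores the noise on the other links. Product bounds on the average concurrence are known for chains [9], and series–parallel rules are known for pure states [10]. Masajada *et al.* [11] show that entanglement decays exponentially along a chain of fixed noisy channels, and that a logarithmic number of parallel channel uses is needed to prevent it. Our aim is to obtain sharp constants for small memories under post-selection.

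We borrow several ideas. Mixing Kraus operators so as to minimize concurrence goes back to Wootters [12] and, in continuous time, to Viviescas *et al.* [13]. The product-vector basis in Lemma 1 is the one behind the GHZ normal form [14]. Theorem 2 uses a Doeblin decomposition [15]. The pair, parallel and final steps of Theorem 3 follow [8], while its series step is an analogue of the Birkhoff–Hopf theorem [16].

## III. Entanglement Generation and Distribution

We write $\mathrm{Ad}_X(\rho)=X\rho X^\dagger$. The Pauli matrices are $\sigma_1,\sigma_2,\sigma_3$, and $\|\cdot\|$ is the Frobenius norm.

### A. Fidelity and depolarization

The fidelity of a pair $\rho$ is $\langle\Phi^+|\rho|\Phi^+\rangle$. It is at most $1/2$ for separable states. A Bell-diagonal pair is the Choi state of a Pauli channel. Local Clifford gates permute its four weights arbitrarily, so we order them as $f=\lambda_1\ge\lambda_2\ge\lambda_3\ge\lambda_4$.

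The depolarizing channel is
$$
\mathcal D_t(\rho)=e^{-t}\rho+(1-e^{-t})\,\mathrm{tr}(\rho)\,I/2 .
$$
It forms a semigroup with generator $\frac14\sum_{k=1}^3(\mathrm{Ad}_{\sigma_k}-\mathrm{id})$.

We define the *exponent* $t$ of a Bell-diagonal pair by $e^{-t}=1-4\lambda_4$, and assume that it is finite. The channel of the pair is then $\mathcal D_t\circ\mathcal P$, where $\mathcal P$ is the Pauli channel with weights $e^t(\lambda_k-\lambda_4)$. Werner pairs are those with $\mathcal P=\mathrm{id}$.

### B. Entanglement swapping

Swapping composes the Pauli channels of the pairs, so their eigenvalues multiply. A pair whose channel has eigenvalues $c_1,c_2,c_3$ on $\sigma_1,\sigma_2,\sigma_3$ has fidelity $(1+c_1+c_2+c_3)/4$.

### C. Purification

On two identical pairs, DEJMPS [2] returns one pair with unnormalized weights
$$
\lambda_1^2+\lambda_4^2\ \text{(no error)},\qquad 2\lambda_1\lambda_4\ \text{(phase flip only)},\qquad(\lambda_2+\lambda_3)^2\ \text{(bit flip)}. \tag{1}
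$$
For Werner pairs, the output eigenvalues are $\operatorname{sech}t$ and, twice, $e^{-t}\operatorname{sech}t$. A chain with two Werner pairs of exponent $t_i$ on link $i$, and $T=\sum_it_i$, therefore has
$$
F_{\rm PS}=\frac{1+(1+2e^{-T})\prod_i\operatorname{sech}t_i}{4},\qquad
F_{\rm SP}=\frac{1+(1+2e^{-T})\operatorname{sech}T}{4}. \tag{2}
$$

## IV. Model for Entanglement-based Networking

A chain has nodes $0,\dots,n$. Link $i$ joins nodes $i-1$ and $i$ and holds $m_i$ independent Bell-diagonal pairs, which are not replenished. The four-memory chain of [1] is the case $m_i=2$.

The nodes may run any LOCC protocol, with unlimited noiseless workspace, and may declare failure. On success, the end nodes each hold one qubit. We denote by $F^*$ the supremum of the fidelity conditioned on success. Local gate and memory noise can be simulated by LOCC, so upper bounds on $F^*$ also apply to noisy hardware.

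The success map of an LOCC protocol has Kraus operators that are tensor products over the nodes. We call each such operator a *branch*. The output is a mixture of branch outputs, so it suffices to bound the fidelity of one branch.

In a branch, each repeater applies a linear functional to its two registers, and we read this functional as a matrix $K_j$. The output is then proportional to the Choi operator of the qubit map
$$
\Lambda=\mathrm{Ad}_{K_n}\circ\mathcal N_n\circ\mathrm{Ad}_{K_{n-1}}\circ\cdots\circ\mathcal N_1\circ\mathrm{Ad}_{K_0}. \tag{3}
$$
Here $\mathcal N_i$ is the $m_i$-qubit Pauli channel of link $i$, and $K_0,K_n$ describe the end nodes.

If $X$ ranges over the Kraus operators of $\Lambda$, the fidelity of the branch satisfies
$$
2F-1=\frac{\sum_Xq(X)}{\sum_X\|X\|^2},\qquad q(X):=|\mathrm{tr}X|^2-\|X\|^2\le2|\det X|. \tag{4}
$$
The inequality holds because $|\mathrm{tr}X|$ is at most the sum of the two singular values of $X$.

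## V. Analytical Framework

We first show that no encoding into two qubits can hide all single-qubit errors. We then turn this fact into a contraction that survives arbitrary operations at the repeaters. Let $\sigma_k^{(j)}$ denote $\sigma_k$ acting on qubit $j\in\{1,2\}$, and put
$$
\mu(\gamma_1,\gamma_2)=\tfrac12\min\{\gamma_1+\gamma_2,\ 3\gamma_1,\ 3\gamma_2\}.
$$
In particular, $\mu(t,t)=t$.

### A. Errors that two qubits cannot detect

**Lemma 1.** *Let $V\in\mathbb C^{4\times2}$ and $B\in\mathbb C^{2\times4}$ satisfy $BV=I$. Define $3\times3$ matrices by*
$$
(R_j)_{ka}=\tfrac12\mathrm{tr}\big(B\sigma_k^{(j)}V\sigma_a\big),
$$
*and let $\xi_j$ be the sum of the moduli of the eigenvalues of $R_j^{\mathsf T}R_j$. Then, for all $\gamma_1,\gamma_2\ge0$,*
$$
\gamma_1\xi_1+\gamma_2\xi_2\ge2\mu(\gamma_1,\gamma_2).
$$

*Proof.* The claim is continuous in $(V,B)$, and after a small perturbation we can restore $BV=I$ by replacing $B$ with $(BV)^{-1}B$. We may therefore take the column space of $V$ and the row space of $B$ to be generic.

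The determinant restricted to a generic plane in $\mathbb C^2\otimes\mathbb C^2$ is a quadratic form with two distinct roots. Such a plane is thus spanned by two product vectors. Hence $V=V_0G$ and $B=G'B_0$ with $G,G'$ invertible, where $V_0$ has columns $a_k\otimes a_k'$ and $B_0$ has rows $b_k\otimes b_k'$, for $k=0,1$.

Put $P_{kl}=b_ka_l$ and $P'_{kl}=b_k'a_l'$. By genericity these numbers are nonzero. The matrix $Q=B_0V_0$ has entries $P_{kl}P'_{kl}$. Define
$$
p=P_{00}P_{11},\quad r=P_{01}P_{10},\quad p'=P'_{00}P'_{11},\quad r'=P'_{01}P'_{10},\quad\Delta=\det Q=pp'-rr'.
$$
Since $G'QG=I$, we have $\Delta\ne0$.

For $x\in\mathbb C^3$, set $X=x\cdot\sigma$ and $Y=GXG'$. As $x$ varies, $Y$ ranges over the hyperplane $\mathrm{tr}(YQ)=0$, and $\det X=\Delta\det Y$. The partial trace of $VXB=V_0YB_0$ over qubit 2 is traceless, and it can be written in two ways:
$$
\mathrm{tr}_2(VXB)=(R_1x)\cdot\sigma=\sum_{k,l}Y_{kl}P'_{lk}\,a_kb_l .
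$$
Taking determinants of $X$ and of this partial trace gives
$$
\begin{aligned}
x^{\mathsf T}x&=-\Delta\,(Y_{00}Y_{11}-Y_{01}Y_{10}),\\
x^{\mathsf T}R_1^{\mathsf T}R_1x&=-(p-r)\,(p'\,Y_{00}Y_{11}-r'\,Y_{01}Y_{10}).
\end{aligned} \tag{5}
$$

Consider the three matrices
$$
\begin{pmatrix}Q_{11}&0\\0&-Q_{00}\end{pmatrix},\qquad
\begin{pmatrix}0&Q_{01}\\-Q_{10}&0\end{pmatrix},\qquad
\begin{pmatrix}rr'Q_{11}&-pp'Q_{01}\\-pp'Q_{10}&rr'Q_{00}\end{pmatrix}.
$$
They lie in the hyperplane and have nonzero determinants. They are pairwise orthogonal for the bilinear forms associated with both $Y_{00}Y_{11}$ and $Y_{01}Y_{10}$. They therefore form a basis that diagonalizes both forms in (5), and the eigenvalues of $R_1^{\mathsf T}R_1$ are the ratios of the two forms on this basis. These ratios are
$$
u=\frac{(p-r)p'}{\Delta},\qquad v=\frac{(p-r)r'}{\Delta},\qquad uv .
$$
Exchanging the qubits shows that the eigenvalues of $R_2^{\mathsf T}R_2$ are $(p'-r')p/\Delta=1-v$, then $(p'-r')r/\Delta=1-u$, and their product. Thus
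$$
\xi_1=|u|+|v|+|u||v|,\qquad \xi_2=|1-u|+|1-v|+|1-u||1-v|.
$$

Replacing $u$ by $\min(|u|,1)$ increases neither $|u|$ nor $|1-u|$, and likewise for $v$. So we may assume $u,v\in[0,1]$. On this square, $\gamma_1\xi_1+\gamma_2\xi_2$ is affine in each variable, and its values at the corners are $3\gamma_1$, $3\gamma_2$ and $\gamma_1+\gamma_2$. ∎

### B. Contraction along the chain

Let $\Gamma$ be a completely positive (CP) map from a $d$-level system to a qubit, with Kraus operators $L$. For $A\in\mathbb C^{d\times2}$, define
$$
e_\Gamma=\sum_LL^\dagger L,\qquad H_\Gamma(A)=\sum_Lq(LA).
$$
The function $H_\Gamma$ is a Hermitian form in $A$, and it depends linearly on the map $\Gamma\circ\mathrm{Ad}_A$. We say that $\Gamma$ has *gain* $c>0$ if
$$
H_\Gamma(A)\le2c\sqrt{\det(A^\dagger e_\Gamma A)}\qquad\text{for all }A. \tag{6}
$$
By (4), the identity on a qubit has gain $1$. Moreover, a qubit map of gain $c$ has $2F-1\le c$. To see this, take $A=I$ in (6) and use $2\sqrt{\det e_\Gamma}\le\mathrm{tr}\,e_\Gamma$.

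**Lemma 2.** *Suppose that $\Gamma$ has gain $c$.*

*(a) For every CP map $\Xi$, the map $\Gamma\circ\Xi$ has gain $c$.*

*(b) If the input of $\Gamma$ is two qubits, then $\Gamma\circ(\mathcal D_{\gamma_1}\otimes\mathcal D_{\gamma_2})$ has gain $c\,e^{-\mu(\gamma_1,\gamma_2)}$.*

*Proof.* (a) Let $K$ range over the Kraus operators of $\Xi$. Apply (6) to each $KA$ and add the results, using Minkowski's inequality $\sqrt{\det M}+\sqrt{\det M'}\le\sqrt{\det(M+M')}$ for positive semidefinite $2\times2$ matrices.

(b) Write $\mu=\mu(\gamma_1,\gamma_2)$. By (a) we may assume $\mu>0$. Fix $0<\beta<\mu$ and $\epsilon>0$. For $s\in[0,1]$, let $\mathcal M_s=\mathcal D_{s\gamma_1}\otimes\mathcal D_{s\gamma_2}$, which is self-adjoint and unital, and define
$$
\begin{aligned}
e_s&=\mathcal M_s(e_\Gamma+\epsilon I)\ge\epsilon I, & c_s&=ce^{-\beta s},\\
h_s(A)&=H_{\Gamma\circ\mathcal M_s}(A)-\epsilon\,\mathrm{tr}(A^\dagger e_sA), & g_s(A)&=2\sqrt{\det(A^\dagger e_sA)} .
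\end{aligned}
$$
We claim that $h_s(A)<c_sg_s(A)$ for all $s\in[0,1]$ and all $A$ with $\|A\|=1$. Taking $s=1$ and letting $\epsilon\to0$ and $\beta\to\mu$ then proves (b).

*First contact.* The claim holds at $s=0$. If it fails, compactness gives a first time $s>0$ and a matrix $A$ with $h_s(A)=c_sg_s(A)$. At this time $h_s\le c_sg_s$ everywhere, by homogeneity, and
$$
\partial_s(h_s-c_sg_s)(A)\ge0. \tag{7}
$$
The matrix $A$ has rank two. Otherwise (4) would give $q(LA)\le0$ for every $L$, and hence $h_s(A)<0$. Write $g=g_s(A)>0$ and put
$$
V=A(A^\dagger e_sA)^{-1/2},\qquad B=V^\dagger e_s .
$$
Then $BV=I$.

*Second variation.* For a $4\times4$ matrix $J$, define
$$
E=BJV=y_0I+y(J)\cdot\sigma,\qquad \nu(J)=\tfrac12\mathrm{tr}(V^\dagger J^\dagger e_sJV),
$$
where $y_0\in\mathbb C$ and $y=y(J)\in\mathbb C^3$. For real $z$,
$$
(V+zJV)^\dagger e_s(V+zJV)=(I+zE)^\dagger(I+zE)+z^2\big(V^\dagger J^\dagger e_sJV-E^\dagger E\big).
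$$
The last bracket has trace $2(\nu(J)-|y_0|^2-|y|^2)$. Also,
$$
|\det(I+zE)|=1+2z\,\mathrm{Re}\,y_0+z^2\big(|y_0|^2-\mathrm{Re}\,y^{\mathsf T}y\big)+O(z^3).
$$
Consequently, the coefficient of $z^2$ in $g_s(A+zJA)$ is $g\,[\nu(J)-|y|^2-\mathrm{Re}\,y^{\mathsf T}y]$. We now average the inequality $h_s\le c_sg_s$ over the two points $A\pm zJA$ and let $z\to0$. This gives
$$
h_s(JA)-c_sg\,\nu(J)\le-c_sg\,\big(|y(J)|^2+\mathrm{Re}\,y(J)^{\mathsf T}y(J)\big). \tag{8}
$$

*Choice of Kraus operators.* The left side of (8) is a Hermitian form in $J$. Its sum over $J=\sigma_1^{(j)},\sigma_2^{(j)},\sigma_3^{(j)}$ is therefore unchanged if we use instead $J_k=\sum_lU_{kl}\sigma_l^{(j)}$ with $U$ unitary. The vectors $y(J_k)$ are the rows of $UR_j$, with $R_j$ as in Lemma 1.

By the Takagi factorization, we can choose $U$ so that $UR_jR_j^{\mathsf T}U^{\mathsf T}$ is diagonal and nonnegative. With $\|\cdot\|_1$ the trace norm,
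$$
\sum_k|y(J_k)|^2=\|R_j\|^2\ \ge\ \|R_jR_j^{\mathsf T}\|_1=\sum_ky(J_k)^{\mathsf T}y(J_k).
$$
The trace norm dominates the sum of the moduli of the eigenvalues, so both sums are at least $\xi_j$. Summing (8), we obtain
$$
\sum_k\Big[h_s(\sigma_k^{(j)}A)-c_sg\,\nu(\sigma_k^{(j)})\Big]\le-2c_sg\,\xi_j. \tag{9}
$$

*Time derivative.* The generator of $\mathcal M_s$ gives
$$
\partial_sh_s(A)=\sum_{j,k}\frac{\gamma_j}{4}\big[h_s(\sigma_k^{(j)}A)-h_s(A)\big],\qquad
\partial_sg_s(A)=g\sum_{j,k}\frac{\gamma_j}{4}\big[\nu(\sigma_k^{(j)})-1\big].
$$
Using $h_s(A)=c_sg$, then (9), and then Lemma 1, we find
$$
\partial_s(h_s-c_sg_s)(A)\le c_sg\Big[\beta-\frac{\gamma_1\xi_1+\gamma_2\xi_2}{2}\Big]\le c_sg\,(\beta-\mu)<0 .
$$
This contradicts (7). ∎

## VI. Case Study: Analysis of a Repeater Chain

### A. Multi-hop chains with four memory positions

**Theorem 1 (fidelity ceiling).** *Let link $i$ hold two Bell-diagonal pairs, of exponents $t_i$ and $t_i'$. Then*
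$$
F^*\le\frac12+\frac12\exp\Big(-\sum_{i=1}^n\mu(t_i,t_i')\Big). \tag{10}
$$
*Suppose that the two pairs on each link are identical, with fidelity $f_i\ge1/2$, and let $T=\sum_it_i$. Then DEJMPS on every link, followed by swapping, satisfies*
$$
\frac{1+e^{-T}}2-4\sum_i(1-f_i)^2\ \le\ F_{\rm PS}\ \le\ F^*\ \le\ \frac{1+e^{-T}}2. \tag{11}
$$
*For Werner pairs, the error term can be replaced by $\frac38\sum_it_i^2$. In particular, the supremum of $F^*$ over all Werner chains with two identical pairs per link and total exponent $T$ is exactly $(1+e^{-T})/2$.*

*Proof.* Build the map (3) from its output end, starting with the identity, which has gain $1$. By Lemma 2(a), the node operations and the Pauli channels $\mathcal P$ preserve the gain. By Lemma 2(b), the depolarizing part of link $i$ multiplies it by $e^{-\mu(t_i,t_i')}$. This proves (10) and the last inequality in (11).

For the lower bound, consider link $i$ and put $\delta_i=\lambda_2+\lambda_3\le1-f_i\le1/2$. By (1), the purified pair has a bit flip with probability at most $2\delta_i^2$. Given no bit flip, its phase-flip probability is $(1-x_i)/2$, where
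$$
x_i=\Big(\frac{\lambda_1-\lambda_4}{\lambda_1+\lambda_4}\Big)^2\ge1-\frac{4\lambda_4}{1-\delta_i}\ge e^{-t_i}-4\delta_i^2 .
$$
The last step uses $\lambda_4\le\delta_i/2$. The final pair is free of error whenever no link has a bit flip and the phase flips cancel. Hence
$$
F_{\rm PS}\ge\frac{1+\prod_ix_i}{2}-2\sum_i\delta_i^2\ge\frac{1+e^{-T}}2-4\sum_i\delta_i^2 .
$$

For Werner pairs, (2) gives
$$
\frac{1+e^{-T}}2-F_{\rm PS}=\frac{1+2e^{-T}}4\Big(1-\prod_i\operatorname{sech}t_i\Big)\le\frac38\sum_it_i^2 .
$$
With $t_i=T/n$, this tends to zero as $n\to\infty$. ∎

The ceiling exceeds $1/2$ for every $T$, so it does not say when entanglement is lost. We now determine how many links are needed to avoid that loss.

**Theorem 2 (number of links).** *Let link $i$ hold two Werner pairs of exponent $t_i>0$, and let $T=\sum_it_i$. If some LOCC protocol heralds an entangled end-to-end state, then $n>e^T/87$. Conversely, if the links are equal and $n\ge T^2e^T/2$, then $F_{\rm PS}>1/2$.*

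*Proof.* For the converse, $\cosh t\le e^{t^2/2}$ gives
$$
\ln\cosh^n(T/n)\le\frac{T^2}{2n}\le e^{-T}<\ln(1+2e^{-T}),
$$
and (2) yields $F_{\rm PS}>1/2$.

For the first statement we may assume $T>1$. Let $\mathcal T(X)=\mathrm{tr}(X)I_4$. Expanding the tensor product shows that
$$
\mathcal D_\tau\otimes\mathcal D_\tau-\tfrac14(1-e^{-\tau})^2\,\mathcal T\quad\text{is CP}. \tag{12}
$$

*Normal form.* Some branch $\Lambda$ has an entangled Choi state, and both marginals of this state are invertible. Let $\Gamma$ be the part of $\Lambda$ after link 1. By (12), the Choi operator dominates a positive multiple of $(K_0^\dagger K_0)^{\mathsf T}\otimes\Gamma(I)$. Both factors are invertible because the marginals are, so the state has full rank.

Every full-rank two-qubit state can be made Bell-diagonal by invertible local filters [17]. The filtered state is still entangled, so one of its weights exceeds $1/2$. Absorbing the filters and a Pauli correction into $K_0$ and $K_n$, we may assume that $F>1/2$ and $\Lambda^\dagger(I)=I$.

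*Splitting the noise.* Put $\tau_i=t_i/T$ and factor
$$
\mathcal N_i=\mathcal M_i\circ(\mathcal D_{t_i-\tau_i}\otimes\mathcal D_{t_i-\tau_i}),\qquad \mathcal M_i=\mathcal D_{\tau_i}\otimes\mathcal D_{\tau_i}.
$$
Let $e_i\neq0$ be the image of $I$ under the adjoint of the part of $\Lambda$ after link $i$. Define
$$
\eta_i=\tfrac14(1-e^{-\tau_i})^2\ge\frac{\tau_i^2}{16},\qquad
\mathcal R_i(X)=\eta_i\,\frac{\mathrm{tr}\big(\mathcal M_i^\dagger(e_i)X\big)}{\mathrm{tr}\,e_i}\,I_4 .
$$
Since $\mathcal M_i^\dagger(e_i)\le(\mathrm{tr}\,e_i)I_4$, the map $\eta_i\mathcal T-\mathcal R_i$ is CP. By (12), so is $\mathcal M_i'=\mathcal M_i-\mathcal R_i$. Moreover, $\mathcal M_i'^\dagger(e_i)=(1-\eta_i)\mathcal M_i^\dagger(e_i)$.

Let $\Lambda_j$ be $\Lambda$ with $\mathcal M_i$ replaced by $\mathcal M_i'$ for all $i\le j$. Then $\Lambda_j^\dagger(I)=\prod_{i\le j}(1-\eta_i)\,I$. The difference $\Lambda_{j-1}-\Lambda_j$ has $\mathcal R_j$ on link $j$. It therefore has the form $X\mapsto\mathrm{tr}(\Lambda_{j-1}^\dagger(I)X)\,\omega_j$ with $\omega_j\ge0$. Since $\Lambda_{j-1}^\dagger(I)\propto I$, its Choi state is a product state with a maximally mixed first factor, and has fidelity $1/4$.

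The remaining map $\Lambda_n$ carries weight $Z=\prod_i(1-\eta_i)$. It still contains depolarizing noise of total exponent $T-1$, so by Lemma 2 it has gain $e^{1-T}$. Thus
$$
\frac12<F\le Z\,\frac{1+e^{1-T}}2+\frac{1-Z}4 .
$$
Rearranging, and using $\sum_i\tau_i=1$ with the Cauchy–Schwarz inequality,
$$
2e^{1-T}>\frac1Z-1\ge\sum_i\eta_i\ge\frac1{16n}.
$$
Hence $n>e^T/(32e)>e^T/87$. ∎

### B. Paths with multiple memory positions

We now allow any number of pairs per link. The first result also covers multipath routing on two-terminal series–parallel networks. These are built from single pairs by joining networks end to end or side by side, and $F^*$ is defined for them as before.

Assign $C=2f-1$ to a pair of fidelity $f\in[1/2,1)$, and extend $C$ to networks by the rules
$$
C_{\rm series}=C_1C_2,\qquad C_{\rm parallel}=\frac{C_1+C_2}{1+C_1C_2}. \tag{13}
$$

**Theorem 3.** *Every series–parallel network of Bell-diagonal pairs satisfies $F^*\le(1+C)/2$. Equality holds if every pair has rank two, that is, under single-Pauli noise. For a chain with $m_i$ pairs of fidelity $f_i$ on link $i$, the bound is*
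$$
2F^*-1\le\prod_{i=1}^n\tanh\Big(\frac{m_i}2\ln\frac{f_i}{1-f_i}\Big). \tag{14}
$$

*Proof.* Fix a branch. For a subnetwork, let $\rho$ be the unnormalized state of its two terminals after its interior nodes have acted. We show by induction that there is a separable positive operator $\varsigma$ with
$$
\varsigma\le\rho\le\Omega\,\varsigma,\qquad\Omega=\frac{1+C}{1-C}. \tag{15}
$$

*One pair.* Obtain $\varsigma$ by lowering the largest weight from $f$ to $1-f$. No weight then exceeds half of the total, so $\varsigma$ is separable.

*Parallel step.* Take $\varsigma=\varsigma_1\otimes\varsigma_2$. This gives $\Omega=\Omega_1\Omega_2$, which is the parallel rule in (13).

*Series step.* The series rule reads $\Omega=(1+\Omega_1\Omega_2)/(\Omega_1+\Omega_2)\ge1$. If some $\Omega_j=1$, then $\rho_j$ is separable and so is the output. Otherwise, define the positive operators
$$
G_j=\frac{\rho_j-\varsigma_j}{\Omega_j-1},\qquad E_j=\frac{\Omega_j\varsigma_j-\rho_j}{\Omega_j-1}.
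$$
They satisfy $\varsigma_j=G_j+E_j$ and $\rho_j=\Omega_jG_j+E_j$. Put
$$
\begin{aligned}
\theta&=\frac{\Omega_1\Omega_2}{\Omega}\,G_1\otimes G_2+\Omega_1\,G_1\otimes E_2+\Omega_2\,E_1\otimes G_2+\frac1\Omega\,E_1\otimes E_2\\
&=\Big(\Omega_1-\frac1\Omega\Big)G_1\otimes\varsigma_2+\varsigma_1\otimes\Big(\Omega_2G_2+\frac{E_2}\Omega\Big).
\end{aligned}
$$
The first expression shows that $\theta\le\rho_1\otimes\rho_2\le\Omega\,\theta$. In the second, each term is a positive operator on one subnetwork times a separable operator on the other. Whatever functional the junction node applies, the image of $\theta$ is therefore separable between the outer terminals. This proves (15).

*Conclusion.* The operations of the terminals preserve (15). With $\Phi=|\Phi^+\rangle\langle\Phi^+|$,
$$
\mathrm{tr}(\Phi\rho)\le\Omega\,\mathrm{tr}(\Phi\varsigma)\le\Omega\,\mathrm{tr}((I-\Phi)\varsigma)\le\Omega\,\mathrm{tr}((I-\Phi)\rho).
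$$
Thus $F/(1-F)\le\Omega$, which is the stated bound.

For equality, rotate each rank-two pair so that its only error is a bit flip. Swapping then multiplies the values of $2f-1$, and a bilateral CNOT parity check multiplies the odds $f/(1-f)$. Both operations preserve this family of states, so they realize (13). ∎

For general Pauli noise and arbitrary memory sizes, we settle the order of operations among *stabilizer protocols*. These use only stabilizer ancillas, Clifford gates, Pauli measurements, discarding and classical control. They include all schedules of swaps and DEJMPS or BBPSSW rounds.

A *coded PS protocol* measures the syndrome of an $[[m_i,1]]$ stabilizer code on each link and decodes one pair per link [18]. It then swaps these pairs, and accepts and corrects according to the syndromes.

**Theorem 4.** *On any chain of Bell-diagonal pairs, if a stabilizer protocol reaches fidelity $F>1/2$, then some coded PS protocol reaches fidelity at least $F$.*

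*Proof.* Measure all discarded qubits in the computational basis, and select a branch of fidelity at least $F$. Each $K_j$ in (3), read as a vector, is then proportional to a stabilizer state.

Label Pauli operators $P_v$ by binary vectors $v$, with symplectic product $\langle\cdot,\cdot\rangle$. Expanding the stabilizer state over its stabilizer group gives
$$
\mathrm{Ad}_{K_j}(P_v)=\kappa_j\sum_{v':\,(v,v')\in L_j}\pm P_{v'} .
$$
Here $L_j$ is a binary subspace. Since stabilizers commute, $\langle v,w\rangle=\langle v',w'\rangle$ for all $(v,v'),(w,w')\in L_j$.

Call $(v_0,\dots,v_{n+1})$ a *thread* if $(v_j,v_{j+1})\in L_j$ for all $j$. Threads form a vector space, and the symplectic product of two threads is the same at every position. For link errors $a=(a_1,\dots,a_n)$, the Kraus operator $X_a=K_nP_{a_n}\cdots P_{a_1}K_0$ satisfies
$$
\mathrm{Ad}_{X_a}(P_{v_0})=\kappa\sum_{\text{threads starting at }v_0}\pm(-1)^{\sum_{i=1}^n\langle v_i,a_i\rangle}P_{v_{n+1}}, \tag{16}
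$$
where $\kappa$ and the signs $\pm$ do not depend on $a$.

Each nonzero $X_a$ is, as a vector, a two-qubit stabilizer state. It therefore has rank one or is proportional to a unitary. Since $F>1/2$, some $X_a$ is of the second kind. By (16), there are then threads $x,z$ with $\langle x_0,z_0\rangle=1$, and so $\langle x_i,z_i\rangle=1$ on every link.

Let $S_i$ consist of the $i$th entries of the threads with $v_0=0$. This subspace is isotropic and orthogonal to $x_i$ and $z_i$. Extend it to the stabilizer of an $[[m_i,1]]$ code with logical operators $x_i,z_i$, and define the total logical error
$$
\ell(a)=\sum_i\big(\langle x_i,a_i\rangle,\langle z_i,a_i\rangle\big).
$$

Every thread is a combination of $x$, $z$ and a thread with $v_0=0$. By (16), if $a$ and $a'$ have the same syndromes on all links, then $\mathrm{Ad}_{X_{a'}}=\mathrm{Ad}_{X_a}\circ\mathrm{Ad}_P$, where $P$ is the Pauli operator labelled by $\ell(a)+\ell(a')$.

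Conditioned on the syndromes $s$, the branch output is therefore zero, separable, or a local rotation of the Bell-diagonal state with weights $\Pr(\ell\mid s)$. The fidelity of the branch is an average over $s$, so $\max_\ell\Pr(\ell\mid s)\ge F$ for some $s$. The coded PS protocol that accepts only this $s$, and corrects the most likely $\ell$, has fidelity $\max_\ell\Pr(\ell\mid s)$. ∎

Theorem 4 needs no threshold on the fidelities of the pairs. It lets PS choose its codes, which includes discarding pairs, so it does not assert that PS is optimal within the narrower twirled class of [4].

## VII. Results

We now return to the design questions of [1]. All numbers below are evaluations of the closed formulas above.

**PS versus other protocols.** Since $\cosh(a+b)>\cosh a\cosh b$ for $a,b>0$, equation (2) gives $F_{\rm PS}>F_{\rm SP}$ on every noisy chain with at least two links. Theorem 1 limits what any other protocol could add. For $T=0.2$ and $n=20$ equal links, the values are as follows.

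| Strategy | Fidelity |
|---|---|
| Swapping only | 0.8640 |
| SP | 0.8964 |
| PS | 0.9087 |
| Ceiling for all LOCC protocols | 0.9094 |

**Adding repeaters.** Let $F_0=(1+3e^{-T})/4$ be the fidelity obtained by swapping alone. For Werner links, Theorem 1 reads
$$
1-F^*\ge\tfrac23\,(1-F_0).
$$
With four memory positions, a chain can thus remove at most one third of its raw infidelity, however many repeaters it has. The target of $0.95$ adopted in [1] requires $F_0\ge0.925$, that is, $T\le\ln(10/9)$.

Repeaters do extend the range. SP delivers entanglement only for $T<\ln3$. By Theorem 2, the best protocol on $n$ links reaches $T=(1+o(1))\ln n$, and PS already achieves this.

**Adding memory.** Suppose that each of $n$ links holds $m$ pairs of fidelity $f>1/2$. Inserting $\tanh x\le\exp(-2e^{-2x})$ in (14) shows that reaching a target $F>1/2$ requires
$$
m\ge\frac{\ln(2n)-\ln\ln\frac1{2F-1}}{\ln\frac f{1-f}}
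$$
for every LOCC protocol. For the two-hop path of [1], equation (14) with $n=2$ gives the limit explicitly, and this limit is attained under single-Pauli noise.

**Scope.** The simulations in [1] use a threshold model of polarization mode dispersion, in which $T$ falls as the links become shorter. They also select pairs by their simulated fidelity, which amounts to heralding the noise. Our bounds concern unheralded noise, so they do not conflict with those curves. If memory positions are refilled during a protocol, the bounds apply with $m_i$ equal to the total number of pairs available on link $i$.

## VIII. Conclusions

We have replaced a comparison between particular repeater protocols with bounds that hold for all of them. With four memory positions per repeater, the best fidelity over all protocols and placements is $(1+e^{-T})/2$, and the number of links needed to deliver entanglement is $e^{T(1+o(1))}$. DEJMPS followed by swapping meets both limits asymptotically. For larger memories, PS is optimal on chains among stabilizer protocols under any Pauli noise, and among all LOCC protocols under single-Pauli noise.

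Future work could decide whether $F^*=\max\{1/2,F_{\rm PS}\}$ on every finite Werner chain with two identical pairs per link, and whether Theorem 3 extends to networks that are not series–parallel.

## References

[1] D. Pérez Castro, A. Fernández Vilas, M. Fernández-Veiga, M. Blanco Rodríguez, and R. P. Díaz Redondo, "Simulation of fidelity in entanglement-based networks with repeater chains," arXiv:2410.09779.

[2] D. Deutsch *et al.*, "Quantum privacy amplification and the security of quantum cryptography over noisy channels," *Phys. Rev. Lett.* 77, 2818 (1996).

[3] H.-J. Briegel, W. Dür, J. I. Cirac, and P. Zoller, "Quantum repeaters: The role of imperfect local operations in quantum communication," *Phys. Rev. Lett.* 81, 5932 (1998).

[4] Z. Jia and L. Chen, "From entanglement purification scheduling to fidelity-constrained multi-flow routing," arXiv:2408.08243.

[5] N. Lavi, N. Gutman, I. Kaminer, and A. Orda, "One-shot routing in quantum networks," arXiv:2609.29752.

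[6] A. Mandilara, A. Tsili, D. Syvridis, and K. Christodoulopoulos, "Optimal entanglement routing in quantum repeater chains: Beyond fixed operation order and purification schedule," arXiv:2609.37206.

[7] F. Rozpędek *et al.*, "Optimizing practical entanglement distillation," arXiv:1803.10111.

[8] B. Regula, "Probabilistic transformations of quantum resources," arXiv:2109.04481.

[9] G. Gour and B. C. Sanders, "Remote preparation and distribution of bipartite entangled states," arXiv:quant-ph/0410016.

[10] X. Meng, Y. Cui, J. Gao, S. Havlin, and A. E. Ruckenstein, "Deterministic entanglement distribution on series-parallel quantum networks," arXiv:2110.04981.

[11] P. Masajada, A. Philip, and A. Streltsov, "Asymptotic limits of entanglement transmission," arXiv:2605.23443.

[12] W. K. Wootters, "Entanglement of formation of an arbitrary state of two qubits," *Phys. Rev. Lett.* 80, 2245 (1998).

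[13] C. Viviescas, I. Guevara, A. R. R. Carvalho, M. Busse, and A. Buchleitner, "Entanglement dynamics in open two-qubit systems via diffusive quantum trajectories," arXiv:1006.1452.

[14] W. Dür, G. Vidal, and J. I. Cirac, "Three qubits can be entangled in two inequivalent ways," *Phys. Rev. A* 62, 062314 (2000).

[15] C. Hirche, "Quantum Doeblin coefficients: A simple upper bound on contraction coefficients," in *Proc. IEEE ISIT*, 2024.

[16] D. Reeb, M. J. Kastoryano, and M. M. Wolf, "Hilbert's projective metric in quantum information theory," arXiv:1102.5170.

[17] F. Verstraete, J. Dehaene, and B. De Moor, "Local filtering operations on two qubits," *Phys. Rev. A* 64, 010101(R) (2001).

[18] C. H. Bennett, D. P. DiVincenzo, J. A. Smolin, and W. K. Wootters, "Mixed-state entanglement and quantum error correction," *Phys. Rev. A* 54, 3824 (1996).
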